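\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{A Short Proof of the Product Superposition Theorem for MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Nosratinia determined the degrees of freedom (DoF) of a multiantenna broadcast channel in which one receiver knows its channel, while the other receiver and the transmitter know none. Their result is achieved by multiplying the signals of the two receivers. This paper gives a short proof. Achievability follows from one identity: a linear combination of the received slots, with coefficients given by the data, contains only noise. Consequently, ignorance of the equivalent channel costs at most one bit per data symbol, whatever its distribution. The argument needs no channel estimator and no integration over manifolds, and it covers both pilot signaling and the original Grassmannian-Euclidean signaling. The converse, previously quoted from other work, is also proved directly. Its noncoherent part comes from applying Cramer's rule to the largest minor of the received block.
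\end{abstract}

\section{Introduction}

In a Rayleigh fading broadcast channel without channel state information at the transmitter, time sharing is DoF-optimal when both receivers know their channels~\cite{Huang}. Li and Nosratinia~\cite{LN12} found that this changes when only one of them does. Call that receiver {\em static} and the other {\em dynamic}. Let the dynamic receiver have $N_1$ antennas and coherence time $T\ge 2N_1$, and let the static receiver and the transmitter have $N_2\ge N_1$ antennas each. The main theorem of~\cite{LN12} (Theorem~2 and Section~IV-D there) states that a product of two signal matrices achieves
\begin{equation}
\begin{cases}
R_1=N_1\big(1-\frac{N_1}{T}\big)\log\rho+O(1)\\[2pt]
R_2=\frac{N_1N_2}{T}\log\rho+O(1)
\end{cases}
\label{eq:rates}
\end{equation}
at signal-to-noise ratio $\rho$, and that time sharing with the single-user points then gives the whole DoF region.

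The original proof uses volumes and Jacobians on the Stiefel manifold, with a separate calculation for each receiver. The simplest later proof known to us is the pilot-based one of Li and Nosratinia~\cite{LN15}, on which~\cite{Fadel} builds. It forms a linear minimum-mean-square-error (MMSE) estimate of a non-Gaussian equivalent channel, computes its second-order statistics, and treats the estimation error as noise in the manner of~\cite{Hassibi}. For the converse, both papers rely on the noncoherent capacity theorem of Zheng and Tse~\cite{Zheng} and the coherent outer bound of Huang {\em et al.}~\cite{Huang}.

This paper proves the theorem without these tools. The theorem and the signaling schemes belong to~\cite{LN12,LN15}. Our contribution is the following pair of arguments.
\begin{itemize}
\item For achievability, a three-step entropy inequality (Lemma~\ref{lem:bit}) compares the dynamic receiver with one that is told its equivalent channel. The rates~\eqref{eq:rates} then follow from the textbook formula for a known MIMO channel. Lemma~\ref{lem:bit} and Appendix~\ref{app:pilot} are the entire proof.
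\item For the converse, we show that any received block, after reordering its slots, looks like $N_1$ pilots followed by bounded data. This gives the noncoherent bound by elementary means.
\end{itemize}
We also deduce from Lemma~\ref{lem:bit} that the particular signaling of~\cite{LN12} achieves~\eqref{eq:rates}. That step is not needed for the DoF region.

As for notation, $A^\dag$ is the conjugate transpose, $\|A\|$ the Frobenius norm, and $\Id$ an identity matrix. A matrix is {\em standard Gaussian} if its entries are i.i.d.\ $\CN(0,1)$. Logarithms are natural, and differential entropies are taken with respect to Lebesgue measure. Terms written $O(1)$ are bounded for $\rho\ge1$ by constants depending only on the dimensions and the fading laws.

Section~\ref{sec:model} fixes the model and lists the standard facts we use. Section~\ref{sec:main} presents the key lemma and the theorems, whose proofs are completed in the appendices.

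\section{System Model and Preliminaries}
\label{sec:model}

In each block of $T$ slots, an $M$-antenna transmitter sends $X\in\mathbb C^{M\times T}$ and the receivers observe
\begin{equation}
Y_i=\sqrt\rho\,H_iX+W_i\in\mathbb C^{N_i\times T},\qquad i=1,2.
\end{equation}
The noises $W_i$ are standard Gaussian, and $\E\|X\|^2\le T$ on average over the blocks of a code. This is the model of~\cite{LN12} multiplied by $\sqrt\rho$.

The dynamic channel $H_1$ has i.i.d.\ entries of zero mean and unit variance. It is redrawn independently in each block and is known to no one. The static channel $H_2$ is known to receiver~2, satisfies $\E\|H_2\|^2<\infty$, and is either constant or redrawn independently in each block.\footnote{If $H_2$ is redrawn every $L$ blocks, apply the coding theorems to groups of $L$ blocks. Nothing else changes.} Channels, noises and messages are mutually independent.

Rates are per slot, and $d_i=\lim_{\rho\to\infty}R_i/\log\rho$. Following~\cite{LN12}, we take $N_1\le N_2=M$ and $T\ge2N_1$. From now on we write $N=N_1$.

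\subsection{Conditions on the Fading}

Achievability uses only the first condition below. The converse uses the second.
\begin{itemize}
\item[(A1)] $\E\log\det(H_iH_i^\dag)>-\infty$ for $i=1,2$.
\item[(A2)] The entries of $H_1$ have finite differential entropy. Equivalently, their relative entropy $\delta$ with respect to $\CN(0,1)$ is finite.
\end{itemize}
For a constant $H_2$, (A1) just means full rank. Rayleigh fading satisfies both conditions.

\begin{remark}
These conditions are implicit in~\cite{LN12}. The proof there needs (A1) for its expected log-Jacobians to be finite, and the converses it quotes assume Rayleigh fading. They cannot simply be omitted. Let $H_1$ have uniform $\pm1$ entries. If $N=M=2$, its expected rank is $3/2$, so $d_1\le3/2$ and~\eqref{eq:rates} fails for $T>8$. If $N=M=1$, the channel hides only one bit per block, so $d_1=1$ is achievable and the converse fails.
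\end{remark}

\subsection{Standard Facts}

Besides the basic properties of entropy and Fano's inequality~\cite{Cover}, we use the following.

\begin{fact}[Random coding~\cite{ElGamal}]
\label{fact:code}
Let $V_1,V_2$ be independent, and let $X$ be a function of them with $\E\|X\|^2\le T$. A pair $(R_1,R_2)$ is achievable in each of these cases:
\begin{itemize}
\item[(a)] $TR_1<I(V_1;Y_1)$ and $TR_2<I(V_2;Y_2,H_2)$. Each receiver decodes only its own codeword.
\item[(b)] $TR_1<\min\{I(V_1;Y_1),I(V_1;Y_2,H_2)\}$ and $TR_2<I(V_2;Y_2,H_2|V_1)$. Receiver~2 decodes $V_1$ first.
\end{itemize}
\end{fact}

\begin{fact}[Known channel~\cite{Telatar}]
\label{fact:mimo}
If $V$ has $k$ columns and i.i.d.\ $\CN(0,s)$ entries, $W$ is standard Gaussian, and $G,V,W$ are independent, then
\[
I(V;GV+W|G)=k\,\E\log\det(\Id+sGG^\dag).
\]
\end{fact}

\begin{fact}[Gaussian determinant~\cite{Goodman}]
\label{fact:det}
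If $Z$ is $k\times k$ standard Gaussian, then $|\det Z|^2$ is distributed as a product of independent gamma variables of shapes $1,\dots,k$. Hence $\E|\det Z|^{-1}$ and $\E\log|\det Z|$ are finite.
\end{fact}

\subsection{The Single-User Points}

The single-user operating points are
\[
\mathcal D_1=\big(N(1-N/T),\,0\big),\qquad \mathcal D_2=(0,\,N_2).
\]
Fact~\ref{fact:mimo} and (A1) give $\mathcal D_2$. The point $\mathcal D_1$ is dominated by the DoF pair of~\eqref{eq:rates},
\[
\mathcal D_*=\big(N(1-N/T),\,NN_2/T\big),
\]
so it needs no separate proof. Orthogonal transmission gives the segment from $\mathcal D_1$ to $\mathcal D_2$.

\section{Product Superposition without Channel Estimation}
\label{sec:main}

\subsection{A Toy Example}

Take one antenna at each node and $T=2$. Send $a\,[1,\ b]$, where $a$ and $b$ are independent $\CN(0,1)$ symbols for the static and dynamic receivers. The static receiver reads $a$ from the first slot. With $g=h_1a$, the dynamic receiver sees
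\[
y_p=\sqrt\rho\,g+w_p,\qquad y_d=\sqrt\rho\,gb+w_d .
\]
The combination $y_d-y_pb=w_d-w_pb$ has variance $2$, whatever $g$ and $\rho$ may be. Thus $h(y_d|y_p,b)\le\log(2\pi e)$. On the other hand, $h(y_d|y_p)\ge h(y_d|g)$. Subtracting,
\[
I(b;y_p,y_d)\ge\E\log(1+\rho|g|^2)-\log2 .
\]
This gives the DoF pair $(\frac12,\frac12)$. The general case is the same calculation with matrices.

\subsection{Pilot Signaling}

\begin{lemma}
\label{lem:bit}
Let $G\in\mathbb C^{N\times N}$ and $B\in\mathbb C^{N\times(T-N)}$ have any joint distribution such that $\E\|G[\Id,B]\|^2<\infty$ and each entry of $B$ has second moment at most $1/N$. Let
\[
Y=\sqrt\rho\,G\,[\Id,\ B]+W,
\]
with $W$ standard Gaussian and independent of $(G,B)$. Then
\begin{equation}
I(B;Y)\ge I(B;Y|G)-N(T-N)\log2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Split $Y=[Y_p,Y_d]$ and $W=[W_p,W_d]$ after column $N$. Then
\begin{equation}
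Y_d-Y_pB=W_d-W_pB,
\label{eq:identity}
\end{equation}
and each entry of the right side has variance at most $2$. Therefore
\begin{align*}
I(B;Y)&\ge h(Y_d|Y_p)-h(Y_d|Y_p,B)\\
&\ge h(Y_d|G)-h(W_d-W_pB)\\
&\ge h(Y_d|G)-h(W_d)-N(T-N)\log2 .
\end{align*}
The first line is the chain rule. The second uses $h(Y_d|Y_p)\ge h(Y_d|G,W_p)=h(Y_d|G)$ and~\eqref{eq:identity}. The third is the Gaussian maximum-entropy bound. Finally, $h(Y_d|G)-h(W_d)=I(B;Y|G)$, because $Y_p$ is pure noise once $G$ is known.
\end{IEEEproof}

Bounding a conditional entropy by the variance of a residual is a familiar device~\cite{Medard,Hassibi}. There the residual involves an MMSE estimate, whose error must be uncorrelated with it. The residual~\eqref{eq:identity} uses the raw pilot observations instead. The channel cancels from it exactly, so no statistics of $G$ are needed.

We apply the lemma to the signal of~\cite{LN15},
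\begin{equation}
X=A\,[\Id,\ B].
\label{eq:pilot}
\end{equation}
The static signal $A\in\mathbb C^{M\times N}$ has i.i.d.\ $\CN(0,1/M)$ entries. The dynamic signal $B\in\mathbb C^{N\times(T-N)}$ is independent of $A$ and has i.i.d.\ $\CN(0,1/N)$ entries. Every column of $X$ has unit power, so $\E\|X\|^2=T$. The dynamic receiver is in the setting of Lemma~\ref{lem:bit} with $G=H_1A$, and the static receiver sees only $A$ in the first $N$ slots.

\begin{theorem}
\label{thm:pilot}
Under (A1), the signal~\eqref{eq:pilot} achieves the rate pair~\eqref{eq:rates}, and neither receiver decodes the other's message. Hence the convex hull of $(0,0)$, $\mathcal D_1$, $\mathcal D_2$ and $\mathcal D_*$ is achievable.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:pilot}.
\end{IEEEproof}

The proof uses only $M\ge\max(N_1,N_2)$ and $T>N_1$. Applied with all or some of the dynamic antennas, it therefore also gives pairs dominating the other achievable DoF pairs of~\cite{LN12}, including that of Theorem~1 there.

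\subsection{Grassmannian-Euclidean Signaling}

With $A$ as above, the signal of~\cite[Theorem~2]{LN12} is
\begin{equation}
X=\sqrt{T/N}\,A\,X_1 .
\label{eq:GE}
\end{equation}
Here $X_1\in\mathbb C^{N\times T}$ is independent of $A$, has orthonormal rows, and is isotropic: its law is invariant under right multiplication by unitary matrices. Such an $X_1$ is obtained by orthonormalizing the rows of $[\Id,B]$ and rotating at random. The normalizing factor can be absorbed into $G$, because Lemma~\ref{lem:bit} allows $G$ to depend on $B$.

\begin{theorem}
\label{thm:GE}
Under (A1), the signal~\eqref{eq:GE} achieves the rate pair~\eqref{eq:rates}, with the static receiver decoding $X_1$ first.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:GE}.
\end{IEEEproof}

\subsection{Degrees of Freedom Region}

The idea of the converse is to locate pilots in an arbitrary transmission. Choose the $N$ columns of $Y_1$ with the largest determinant in absolute value. By Cramer's rule, all other columns are combinations of these with coefficients of modulus at most one. The chosen columns then play the role of $Y_p$.

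\begin{theorem}
\label{thm:region}
Under (A2), every achievable rate pair satisfies
\begin{align}
R_1&\le N(1-N/T)\log\rho+O(1),\label{eq:single}\\
R_1/N+R_2/N_2&\le\log\rho+O(1).\label{eq:sum}
\end{align}
Under (A1) and (A2), the DoF region is therefore the set of nonnegative pairs with
\begin{equation}
d_1\le N_1\Big(1-\frac{N_1}{T}\Big),\qquad \frac{d_1}{N_1}+\frac{d_2}{N_2}\le1 .
\label{eq:region}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:converse} proves~\eqref{eq:single} and~\eqref{eq:sum}. The vertices of~\eqref{eq:region} are $(0,0)$, $\mathcal D_1$, $\mathcal D_*$ and $\mathcal D_2$, and Theorem~\ref{thm:pilot} achieves them.
\end{IEEEproof}

The pre-log in~\eqref{eq:single} is due to Zheng and Tse~\cite{Zheng} for Rayleigh fading; see also~\cite{Yang}. Ngo, Yang and Guillaud~\cite{Ngo20} extended it to fading of finite entropy and to all $T$. Like them, we compare $h(Y_1)$ and $h(Y_1|X)$ through a determinant of the output. Cramer's rule replaces their change of variables to singular values and their auxiliary output density. Treating the strongest slot as a pilot is an idea used for single-antenna transmitters in~\cite{Ngo18}, and the bound given by a largest minor is classical~\cite{Goreinov}. Our proof of~\eqref{eq:sum} is the antenna-symmetry argument of~\cite{Huang}, with one added step to allow an arbitrary $H_2$.

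\begin{remark}
\label{rem:M}
The model of~\cite{LN12} has $M=N_2$. For $M>N_2$, the proofs of Theorems~\ref{thm:pilot} and~\ref{thm:GE} and of~\eqref{eq:single} are unchanged. The bound~\eqref{eq:sum} also holds for $M>N_2$ if all links have the same fading statistics, as is assumed in~\cite{Huang}. This is shown at the end of Appendix~\ref{app:converse}.
\end{remark}

\section{Conclusion}

The gain of product superposition follows from the identity~\eqref{eq:identity}. It removes the fading and the static receiver's signal together, at a cost of at most one bit per data symbol. The same split of a block into pilots and data, applied at the largest minor of the output, shows that the dynamic receiver can do no better. All the inner and outer bounds are accurate to $O(1)$, so they locate the capacity region within a gap that does not grow with $\rho$.

\appendices

\section{Proof of Theorem~\ref{thm:pilot}}
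\label{app:pilot}

We use Fact~\ref{fact:code}(a) with $V_1=B$ and $V_2=A$.

\subsection{Achievable Rate for the Dynamic Receiver}

Let $G=H_1A$, which is independent of $B$. Lemma~\ref{lem:bit} and Fact~\ref{fact:mimo} give
\begin{align*}
\frac{I(B;Y_1)}{T-N}&\ge\E\log\det\Big(\Id+\frac{\rho}{N}GG^\dag\Big)-N\log2\\
&\ge N\log\frac{\rho}{2N}+\E\log|\det G|^2 .
\end{align*}
Given $H_1$, the matrix $G$ has the law of $(H_1H_1^\dag/M)^{1/2}Z$ with $Z$ standard Gaussian of size $N\times N$. Thus
\begin{equation}
\E\log|\det H_1A|^2=\E\log\det\frac{H_1H_1^\dag}{M}+\E\log|\det Z|^2,
\label{eq:logdet}
\end{equation}
which is finite by (A1) and Fact~\ref{fact:det}. Hence $I(B;Y_1)\ge N(T-N)\log\rho-O(1)$.

\subsection{Achievable Rate for the Static Receiver}

The first $N$ columns of $Y_2$ are $\sqrt\rho\,H_2A$ plus noise. By Fact~\ref{fact:mimo} and (A1),
\begin{align*}
I(A;Y_2,H_2)&\ge N\,\E\log\det\Big(\Id+\frac{\rho}{M}H_2H_2^\dag\Big)\\
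&\ge NN_2\log\rho-O(1).
\end{align*}
Dividing both bounds by $T$ gives~\eqref{eq:rates}. Time sharing gives the convex hull. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:GE}}
\label{app:GE}

We use Fact~\ref{fact:code}(b) with $V_1=X_1$ and $V_2=A$.

\subsection{Decoding the Dynamic Signal at Both Receivers}

Let $H$ be either $H_1$ or the first $N$ rows of $H_2$, and let $Y=\sqrt\rho\,HX+W$ be the corresponding $N$ output rows. In both cases $\E\log\det HH^\dag$ is finite. For the second case, use (A1) and Hadamard's inequality in the form
\[
\det H_2H_2^\dag\le\|H_2\|^{2(N_2-N)}\det HH^\dag .
\]
As in~\eqref{eq:logdet}, $\E\log|\det HA|^2$ is then finite.

Take $B$ as in~\eqref{eq:pilot} and an independent Haar-distributed $T\times T$ unitary matrix $U$. We may realize $X_1$ as
\[
X_1=P\,[\Id,\ B]\,U,\qquad P=(\Id+BB^\dag)^{-1/2},
\]
since this matrix is isotropic and has orthonormal rows. (The random rotation is a device from~\cite{Marzetta}.) Then
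\[
Y'=YU^\dag=\sqrt\rho\,G\,[\Id,\ B]+WU^\dag,\quad G=\sqrt{T/N}\,HAP,
\]
and $WU^\dag$ is standard Gaussian and independent of $(G,B)$. Since $Y$ depends on $(B,U)$ only through $X_1$, and $U$ is independent of $B$,
\[
I(X_1;Y)=I(B,U;Y)\ge I(B;Y,U)\ge I(B;Y').
\]
By Lemma~\ref{lem:bit}, it suffices to bound $I(B;Y'|G)$. Dropping the noise from the last $T-N$ columns of $Y'$ can only lower their entropy, so
\begin{align*}
I(B;Y'|G)&\ge h(\sqrt\rho\,GB|G)-N(T-N)\log\pi e\\
&=N(T-N)\log(\rho/N)\\
&\quad+(T-N)\,\E\log|\det G|^2-I(B;G).
\end{align*}

It remains to check that the last two terms, which do not depend on $\rho$, are finite. Put $\lambda=\E\log\det(\Id+BB^\dag)$, so that $0\le\lambda<\infty$. First,
\[
\E\log|\det G|^2=\E\log|\det HA|^2+N\log(T/N)-\lambda .
\]
Second, $\|AP\|\le\|A\|$ gives $h(AP)\le h(A)$ by the maximum-entropy bound, while $h(AP|B)=h(A)-M\lambda$. Hence $I(B;G)\le I(B;AP)\le M\lambda$.

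Thus $I(X_1;Y_1)$ and $I(X_1;Y_2,H_2)$ are both at least $N(T-N)\log\rho-O(1)$.

\subsection{Achievable Rate for the Static Receiver}

Given $X_1$, the matrix $Y_2X_1^\dag$ equals $\sqrt{\rho T/N}\,H_2A$ plus standard Gaussian noise. Fact~\ref{fact:mimo} and (A1) give $I(A;Y_2,H_2|X_1)\ge NN_2\log\rho-O(1)$. Dividing by $T$ gives~\eqref{eq:rates}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:region}}
\label{app:converse}

\subsection{The Bound for the Dynamic Receiver}

Write $Y=Y_1$. The dynamic channel is memoryless from block to block, so $TR_1\le\sup I(X;Y)$ over inputs with $\E\|X\|^2\le T$. Fix such an input; the constants below do not depend on it. Note that $\E\|Y\|^2\le NT(1+\rho)$.

Let $J$ be a set of $N$ columns maximizing $|\det Y_J|$, and put $\Delta=|\det Y_J|^2$. Since $Y$ has a density, $\Delta>0$ almost surely. We bound both $h(Y)$ and $h(Y|X)$ in terms of $\E\log\Delta$.

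{\em Upper bound on $h(Y)$.} By Cramer's rule and maximality, each column outside $J$ equals $Y_Jc$ for a vector $c$ whose entries have modulus at most one. Given $(J,Y_J)$, that column therefore lies in a set of volume $\pi^N\Delta$. Hence
\begin{align}
h(Y)&\le\log\tbinom{T}{N}+h(Y_J|J)+h(Y_{J^c}|Y_J,J)\nonumber\\
&\le N^2\log\rho+(T-N)\,\E\log\Delta+O(1),\label{eq:hY}
\end{align}
where $h(Y_J|J)$ is bounded by Gaussian entropy. Also $\Delta\le\|Y\|^{2N}$, so Jensen's inequality gives
\begin{equation}
\E\log\Delta\le N\log\rho+O(1).
\label{eq:Delta}
\end{equation}
As $h(Y)\ge h(W_1)$, these two bounds show that $\E\log\Delta$ is finite.

{\em Lower bound on $h(Y|X)$.} Given $X=x$, the rows of $Y$ are independent with covariance $K=\Id+\rho\,x^\dag x$. Under Rayleigh fading they would be Gaussian with the same covariance. The relative entropy of the actual output law with respect to that Gaussian law is $N\log\det(\pi eK)-h(Y|X=x)$. By data processing it is at most $NM\delta$. Therefore
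\begin{equation}
h(Y|X)\ge N\,\E\log\det K-O(1).
\label{eq:hYX}
\end{equation}
For a fixed set $S$ of $N$ columns, let $K_S$ be the corresponding principal submatrix of $K$. Expanding the determinant and using the independence of the rows,
\[
\E\big[|\det Y_S|^2\,\big|\,X\big]=N!\det K_S\le N!\det K .
\]
The inequality holds because $K\succeq\Id$, so the Schur complement of $K_S$ is also $\succeq\Id$. Summing over $S$ gives $\E[\Delta|X]\le T^N\det K$. By Jensen's inequality and~\eqref{eq:hYX},
\begin{equation}
h(Y|X)\ge N\,\E\log\Delta-O(1).
\label{eq:hYX2}
\end{equation}

Subtract~\eqref{eq:hYX2} from~\eqref{eq:hY}, and then use $T\ge2N$ and~\eqref{eq:Delta}:
\begin{align*}
I(X;Y)&\le N^2\log\rho+(T-2N)\,\E\log\Delta+O(1)\\
&\le N(T-N)\log\rho+O(1).
\end{align*}
This proves~\eqref{eq:single}.

\subsection{The Bound on the Weighted Sum}

In each block, add independent rows with the same law to $H_1$ and $W_1$, until each has $N_2=M$ rows. Call the results $F$ and $W_0$. Then $Y_0=\sqrt\rho\,FX+W_0$ has $Y_1$ as its first $N$ rows.

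We first note that $\E\log|\det F|$ is finite. Apply the variational inequality $\E_p\varphi\le D(p\|q)+\log\E_qe^{\varphi}$ to $\varphi=-\log|\det(\cdot)|$, with $p$ the law of $F$ and $q$ the law of a standard Gaussian $Z$. By Fact~\ref{fact:det},
\[
-\E\log|\det F|\le M^2\delta+\log\E|\det Z|^{-1}<\infty .
\]
The finite second moment of $F$ gives the bound in the other direction.

Consider a code of $n$ blocks with messages $m_1,m_2$ and vanishing error probability. A superscript $n$ collects all blocks. Let $\mathcal H=(F^n,H_2^n)$, let $z_k$ be row $k$ of $Y_0^n$, and define
\[
f(k)=I(X^n;z_1,\dots,z_k\,|\,m_1,\mathcal H).
\]
The increment $f(k)-f(k-1)$ equals
\[
h(z_k|z_1,\dots,z_{k-1},m_1,\mathcal H)-nT\log\pi e .
\]
The rows of $(F^n,Y_0^n)$ are exchangeable given $(m_1,H_2^n)$, and conditioning reduces entropy, so the increments are nonincreasing. Since $f(0)=0$,
\begin{equation}
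f(N)/N\ge f(N_2)/N_2 .
\label{eq:concave}
\end{equation}
Fano's inequality gives
\begin{align}
nTR_1-o(n)&\le I(X^n;Y_1^n|\mathcal H)-f(N)\nonumber\\
&\le nTN\log(1+\rho)-f(N),\label{eq:F1}\\
nTR_2-o(n)&\le f(N_2)+I(X^n;Y_2^n|Y_0^n,m_1,\mathcal H).\label{eq:F2}
\end{align}

To bound the last term we again cancel the signal. In each block,
\[
Y_2-H_2F^{-1}Y_0=W_2-H_2F^{-1}W_0 .
\]
Given $\mathcal H$, the right side is Gaussian. Comparing its entropy with that of $W_2$ shows that the last term of~\eqref{eq:F2} is at most $nT\kappa$, where
\begin{align*}
\kappa&=\E\log\det\big(\Id+H_2(F^\dag F)^{-1}H_2^\dag\big)\\
&=\E\log\det(F^\dag F+H_2^\dag H_2)-\E\log|\det F|^2<\infty .
\end{align*}
Divide~\eqref{eq:F1} by $nTN$ and~\eqref{eq:F2} by $nTN_2$, add, and use~\eqref{eq:concave}. Letting $n\to\infty$,
\[
R_1/N+R_2/N_2\le\log(1+\rho)+\kappa/N_2,
\]
which is~\eqref{eq:sum}.

In the setting of Remark~\ref{rem:M}, $F$ is $N_2\times M$, and $(Y_0^n,F^n)$ has the same law as $(Y_2^n,H_2^n)$ given the input. Fano's inequality then gives $nTR_2-o(n)\le f(N_2)$ directly, and the conclusion holds with $\kappa=0$. \hfill\IEEEQED

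\begin{thebibliography}{16}

\bibitem{Huang}
C.~Huang, S.~A. Jafar, S.~Shamai, and S.~Vishwanath, ``On degrees of freedom region of MIMO networks without CSIT,'' arXiv:0909.4017, 2009.

\bibitem{LN12}
Y.~Li and A.~Nosratinia, ``Product superposition for MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012, arXiv:1207.6438.

\bibitem{LN15}
Y.~Li and A.~Nosratinia, ``Coherent product superposition for downlink multiuser MIMO,'' \emph{IEEE Trans. Wireless Commun.}, vol.~14, 2015, arXiv:1607.07368.

\bibitem{Fadel}
M.~Fadel and A.~Nosratinia, ``Coherence disparity in broadcast and multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016, arXiv:1607.07158.

\bibitem{Hassibi}
B.~Hassibi and B.~M. Hochwald, ``How much training is needed in multiple-antenna wireless links?'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~4, pp.~951--963, 2003.

\bibitem{Zheng}
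L.~Zheng and D.~N.~C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, pp.~359--383, 2002.

\bibitem{Cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{ElGamal}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011, chs.~5 and~8.

\bibitem{Telatar}
E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, no.~6, pp.~585--595, 1999.

\bibitem{Goodman}
N.~R. Goodman, ``The distribution of the determinant of a complex Wishart distributed matrix,'' \emph{Ann. Math. Statist.}, vol.~34, pp.~178--180, 1963.

\bibitem{Medard}
M.~M\'edard, ``The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~3, pp.~933--946, 2000.

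\bibitem{Yang}
W.~Yang, G.~Durisi, and E.~Riegler, ``On the capacity of large-MIMO block-fading channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~2, pp.~117--132, 2013.

\bibitem{Ngo20}
K.-H. Ngo, S.~Yang, and M.~Guillaud, ``The optimal DoF for the noncoherent MIMO channel with generic block fading,'' arXiv:2009.11556, 2020.

\bibitem{Ngo18}
K.-H. Ngo, S.~Yang, and M.~Guillaud, ``The optimal DoF region for the two-user non-coherent SIMO multiple-access channel,'' arXiv:1806.04102, 2018.

\bibitem{Goreinov}
S.~A. Goreinov and E.~E. Tyrtyshnikov, ``The maximal-volume concept in approximation by low-rank matrices,'' \emph{Contemp. Math.}, vol.~280, pp.~47--51, 2001.

\bibitem{Marzetta}
T.~L. Marzetta and B.~M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~1, pp.~139--157, 1999.

\end{thebibliography}

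\end{document}
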